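\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\LL}{\mathsf L}
\newcommand{\Ahat}{\hat{\mathsf A}}
\newcommand{\pt}{\mathsf p}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hirzebruch $L$-polynomials and Euler's products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Berglund and Bergstr\"om for the coefficients of the Hirzebruch $L$-polynomials as alternating multiple zeta values, by multiplying out Euler's products for $\cosh$ and $\sinh$. We also shorten the determination of the signs, and treat the $\hat A$-polynomials in the same way.
\end{abstract}

\maketitle

\section{Introduction}
The signature of a closed oriented smooth $4k$-manifold is obtained by evaluating a universal polynomial $\LL_k$ in its Pontryagin classes on the fundamental class \cite[Theorem 8.2.2]{Hirzebruch}. The first three of these polynomials are
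$$\LL_1=\frac{\pt_1}{3},\qquad \LL_2=\frac{7\pt_2-\pt_1^2}{45},\qquad \LL_3=\frac{62\pt_3-13\pt_2\pt_1+2\pt_1^3}{945}.$$
For a partition $(j_1,\ldots,j_r)$ of $k\geq1$, let $h_{j_1,\ldots,j_r}$ denote the coefficient of $\pt_{j_1}\cdots\pt_{j_r}$ in $\LL_k$, and let $\alpha_\ell$ be the multiplicity of $\ell$ as a part. This note gives a direct proof of the formula for $h_{j_1,\ldots,j_r}$ found by Berglund and Bergstr\"om \cite{BB}.

Following them, write $n\geq_2 m$ if $n>m$ or if $n=m$ is even, and for real $s_1,\ldots,s_r>1$ put
\begin{align*}
T(s_1,\ldots,s_r)&=\sum_{n_1\geq_2\cdots\geq_2 n_r\geq1}\frac{(-1)^{n_1+\cdots+n_r}}{n_1^{s_1}\cdots n_r^{s_r}},\\
T^\Sigma(s_1,\ldots,s_r)&=\sum_{\sigma\in\Sigma_r}T(s_{\sigma_1},\ldots,s_{\sigma_r}),
\end{align*}
with $\sigma$ running over all permutations of $1,\ldots,r$. The series converge absolutely, being dominated by $\zeta(s_1)\cdots\zeta(s_r)$.

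\begin{theorem}[{\cite[Theorem 1]{BB}}]\label{thm:main}
For every partition $(j_1,\ldots,j_r)$ of $k$,
$$h_{j_1,\ldots,j_r}=\frac{(-1)^r}{\alpha_1!\cdots\alpha_k!}\,\frac{2^{2k}}{\pi^{2k}}\,T^\Sigma(2j_1,\ldots,2j_r).$$
\end{theorem}

The proof in \cite{BB} first writes $h_{j_1,\ldots,j_r}$ in terms of the numbers $h_j$ by M\"obius inversion on the lattice of set partitions. It then evaluates $h_j$ through Bernoulli numbers, and identifies the result with $T^\Sigma$ by a second inversion and a count involving Stirling numbers. We need none of these steps. Our proof consists of multiplying out the right hand side of
\begin{equation}\label{eq:product}
1+\LL_1+\LL_2+\cdots=\frac{P(t_1)}{P(t_2)}\cdot\frac{P(t_3)}{P(t_4)}\cdots,
\end{equation}
where $P(t)=1+\pt_1t+\pt_2t^2+\cdots$ and $t_n=4/(\pi n)^2$. This also explains the relation $\geq_2$. An odd index belongs to a numerator and can be used only once, whereas an even index belongs to a denominator, hence to a geometric series, and can be repeated.

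The formula was used in \cite{BB} to answer a question of Weiss about the signs of the coefficients. That requires the following inequality, for which we give a short induction.

\begin{theorem}[{\cite[Theorem 2]{BB}}]\label{thm:sign}
The number $T(s_1,\ldots,s_r)$ is negative whenever $s_1,\ldots,s_r>1$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 3]{BB}}]
We have $(-1)^{r-1}h_{j_1,\ldots,j_r}>0$ for every partition $(j_1,\ldots,j_r)$.
\end{corollary}

For the $\hat A$-genus there are only denominators, so every index can be repeated. Let $a_{j_1,\ldots,j_r}$ be the coefficient of $\pt_{j_1}\cdots\pt_{j_r}$ in $\Ahat_k$, and put
$$S^\Sigma(s_1,\ldots,s_r)=\sum_{\sigma\in\Sigma_r}\ \sum_{n_1\geq\cdots\geq n_r\geq1}\frac1{n_1^{s_{\sigma_1}}\cdots n_r^{s_{\sigma_r}}}.$$

\begin{theorem}[{\cite[Theorem 4]{BB}}]\label{thm:Ahat}
For every partition $(j_1,\ldots,j_r)$ of $k$,
$$a_{j_1,\ldots,j_r}=\frac{(-1)^r}{\alpha_1!\cdots\alpha_k!}\,\frac1{(2\pi)^{2k}}\,S^\Sigma(2j_1,\ldots,2j_r),$$
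and so $(-1)^ra_{j_1,\ldots,j_r}>0$.
\end{theorem}

The ingredients of our argument are classical. Factoring the characteristic series and interchanging two products is Hirzebruch's device \cite[Lemma 1.4.1]{Hirzebruch}, there applied to a formal factorization into linear factors. We use the actual zeros and poles instead. The closest precedent is Hoffman's expression of the coefficients of the $\Gamma$-genus through multiple zeta values \cite{Hoffman02}. Amdeberhan, Griffin and Ono \cite[\S2]{AGO} insert the same Euler products as we do into the $L$- and $\hat A$-sequences, in order to relate them to Jacobi forms. Allowing repetition for only one of two kinds of indices is familiar from hook Schur functions \cite{BR}. Li \cite{Li} extends the M\"obius inversion method of \cite{BB} to complex genera. We are not aware of an earlier derivation of Theorem~\ref{thm:main} from \eqref{eq:product}.

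\section{Proofs}
We begin with the definition of the polynomials \cite[\S1]{Hirzebruch}. Fix $k$, and identify $\pt_1,\ldots,\pt_k$ with the elementary symmetric polynomials in $x_1,\ldots,x_k$. The $k$th polynomial of the multiplicative sequence of a power series $Q(z)=1+b_1z+b_2z^2+\cdots$ is the part of degree $k$ of $Q(x_1)\cdots Q(x_k)$, written in terms of $\pt_1,\ldots,\pt_k$. Its coefficients are polynomials in $b_1,\ldots,b_k$, so they depend continuously on these. The series $\sqrt z/\tanh\sqrt z$ gives $\LL_k$, and $(\sqrt z/2)/\sinh(\sqrt z/2)$ gives $\Ahat_k$.

The only other input is Euler's pair of products \cite[\S4.36]{NIST}, which converge locally uniformly in $z\in\mathbb C$. With $t_n=4/(\pi n)^2$ and $n\geq1$, they read
\begin{equation}\label{eq:euler}
\cosh\sqrt z=\prod_{n\text{ odd}}(1+t_nz),\qquad \frac{\sinh\sqrt z}{\sqrt z}=\prod_{n\text{ even}}(1+t_nz).
\end{equation}

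\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:euler}, the functions
$$Q_N(z)=\prod_{n=1}^N(1+t_nz)^{(-1)^{n-1}}$$
converge to $\sqrt z/\tanh\sqrt z$ uniformly near $z=0$, so their Taylor coefficients converge too. Hence $h_{j_1,\ldots,j_r}$ is the limit, as $N\to\infty$, of the coefficient of $\pt_{j_1}\cdots\pt_{j_r}$ in $Q_N(x_1)\cdots Q_N(x_k)$. Put
$$y_n=(-1)^{n-1}\big(t_n\pt_1+t_n^2\pt_2+\cdots+t_n^k\pt_k\big).$$
Then $\prod_i(1+t_nx_i)$ equals $1+y_n$ for odd $n$ and $1-y_n$ for even $n$. Therefore $Q_N(x_1)\cdots Q_N(x_k)$ is equal to
\begin{equation}\label{eq:expand}
\prod_{\substack{n\leq N\\ n\text{ odd}}}(1+y_n)\prod_{\substack{n\leq N\\ n\text{ even}}}\frac1{1-y_n}
=1+\sum_{m\geq1}\ \sum_{N\geq n_1\geq_2\cdots\geq_2n_m\geq1}y_{n_1}\cdots y_{n_m}.
\end{equation}
Indeed, both sides list once each monomial in $y_1,\ldots,y_N$ in which no odd index is repeated.

As the $y_n$ are linear forms in $\pt_1,\ldots,\pt_k$, only the terms with $m=r$ contribute to $\pt_{j_1}\cdots\pt_{j_r}$. Its coefficient in $y_{n_1}\cdots y_{n_r}$ is
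$$(-1)^r\,\frac{2^{2k}}{\pi^{2k}}\sum_{(i_1,\ldots,i_r)}\frac{(-1)^{n_1+\cdots+n_r}}{n_1^{2i_1}\cdots n_r^{2i_r}},$$
where $(i_1,\ldots,i_r)$ runs over the distinct rearrangements of $(j_1,\ldots,j_r)$. Each of these arises from $\alpha_1!\cdots\alpha_k!$ permutations. Summing over $n_1,\ldots,n_r$ and letting $N\to\infty$ gives the theorem.
\end{proof}

For the sign, we carry out the summations in $T$ one at a time. As in \cite{BB}, consecutive terms are grouped in pairs. The induction becomes short if one keeps track of monotonicity along with positivity.

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Define sequences $A_1,\ldots,A_r$ by
$$A_1(n)=\frac1{n^{s_1}},\qquad A_{i+1}(n)=\frac1{n^{s_{i+1}}}\sum_{m\geq_2n}(-1)^mA_i(m).$$
By absolute convergence, $T(s_1,\ldots,s_r)=\sum_{n\geq1}(-1)^nA_r(n)$.

We claim that each $A_i$ is positive and strictly decreasing. This is clear for $A_1$. The integers $m\geq_2n$ are those from $2\lceil n/2\rceil$ on, so
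$$A_{i+1}(n)=\frac1{n^{s_{i+1}}}\sum_{\ell\geq n/2}\big(A_i(2\ell)-A_i(2\ell+1)\big).$$
If the claim holds for $A_i$, the sum has positive terms, so it is positive and does not increase with $n$. The claim follows for $A_{i+1}$. Finally,
\[
T(s_1,\ldots,s_r)=-\sum_{\ell\geq1}\big(A_r(2\ell-1)-A_r(2\ell)\big)<0.\qedhere
\]
\end{proof}

The corollary is immediate from the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:Ahat}]
By \eqref{eq:euler}, the series $(\sqrt z/2)/\sinh(\sqrt z/2)$ is the coefficientwise limit of $Q_N(z)=\prod_{n=1}^N\big(1+z/(2\pi n)^2\big)^{-1}$. With $y_n=-\sum_{j=1}^k(2\pi n)^{-2j}\pt_j$ we get
$$Q_N(x_1)\cdots Q_N(x_k)=\prod_{n=1}^N\frac1{1-y_n}=1+\sum_{m\geq1}\ \sum_{N\geq n_1\geq\cdots\geq n_m\geq1}y_{n_1}\cdots y_{n_m}.$$
Again only $m=r$ contributes to $\pt_{j_1}\cdots\pt_{j_r}$. Its coefficient in $y_{n_1}\cdots y_{n_r}$ is $(-1)^r(2\pi)^{-2k}\sum n_1^{-2i_1}\cdots n_r^{-2i_r}$, summed over the distinct rearrangements of $(j_1,\ldots,j_r)$. Now sum over $n_1,\ldots,n_r$ and let $N\to\infty$.
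\end{proof}

\section{Symmetric sums}
The hardest step of the original proof is an alternating analogue of Hoffman's formulas for symmetric sums \cite[Theorems 2.1 and 2.2]{Hoffman92}. It was not needed above, but it has independent interest, and it too follows from \eqref{eq:expand}. The argument is an instance of the exponential formula \cite[\S5.1]{Stanley}. Write $\zeta^*(s)=\sum_{n\geq1}(-1)^{n-1}n^{-s}$.

\begin{theorem}[{\cite[Theorem 6]{BB}}]
Let $s_1,\ldots,s_r>1$ be real. For non-empty $B\subseteq\{1,\ldots,r\}$, put $s_B=\sum_{i\in B}s_i$ and $c_B=(-1)^{|B|-1}(|B|-1)!$. Then
$$(-1)^r\,T^\Sigma(s_1,\ldots,s_r)=\sum_{\PP}\prod_{B\in\PP}c_B\,\zeta^*(s_B),$$
where $\PP$ runs over the set partitions of $\{1,\ldots,r\}$.
\end{theorem}

\begin{proof}
We work in the finite-dimensional algebra $\mathbb R[e_1,\ldots,e_r]/(e_1^2,\ldots,e_r^2)$. Put $e_B=\prod_{i\in B}e_i$ and $u_n=\sum_in^{-s_i}e_i$, and consider
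$$F_N=\prod_{n=1}^N(1+u_n)^{(-1)^{n-1}}.$$
By \eqref{eq:expand} with the nilpotent elements $y_n=(-1)^{n-1}u_n$, the coefficient of $e_1\cdots e_r$ in $F_N$ tends to $(-1)^rT^\Sigma(s_1,\ldots,s_r)$.

On the other hand, $u_n^m=m!\sum_{|B|=m}n^{-s_B}e_B$, so $\log(1+u_n)=\sum_{B\neq\emptyset}c_Bn^{-s_B}e_B$. Since $e_B^2=0$, it follows that
$$\lim_{N\to\infty}F_N=\exp\Big(\sum_{B\neq\emptyset}c_B\,\zeta^*(s_B)\,e_B\Big)=\prod_{B\neq\emptyset}\big(1+c_B\,\zeta^*(s_B)\,e_B\big).$$
The coefficient of $e_1\cdots e_r$ in the last product is the stated sum over $\PP$.
\end{proof}

\end{document}
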